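\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}

\title{Existence and Consistency of Elastic Barycenters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Fr\'echet mean for the square root velocity distance is a standard average of functions and curves observed up to reparametrization. We decide whether it exists. Every finite sample of absolutely continuous real functions has such a \emph{barycenter}, and so does every square integrable law on functions with a bounded number of extrema. In every dimension $m\geq 2$, three smooth curves may have none. We also prove a consistency theorem, valid in all dimensions and for all laws with a second moment.
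\end{abstract}

\section*{Introduction}

Functions whose peaks occur at different times, or curves traced at different speeds, are poorly summarized by their pointwise average. The \emph{elastic} approach compares such data up to reparametrization, and averages them in the resulting quotient space. It is widely used in functional data analysis, see \cite{SWKKM} or \cite{MRSS}, and in shape analysis, see \cite{SKJJ} or \cite{SK}. The mean serves as the template for registration and as the base point for principal component analysis \cite{TWS}.\vskip .1in

A curve $f$ of $\R^m$ is represented by its square root velocity $q=\dot f/|\dot f|^{1/2}$. Reparametrizations then act by isometries of $L^2$, and the elastic distance $d$ is the quotient distance. The mean of $q_1,\dots,q_n$ with weights $\lambda_1,\dots,\lambda_n$, often called their Karcher mean, is a minimizer of
\[
q\mapsto\sum_{i=1}^n\lambda_i\,d^2(q,q_i).
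\]
The algorithms in the references above search for this minimizer, so one would like to know that there is one. Neither of the usual arguments applies. Closed balls are not compact, and mid-points are not unique, which rules out the nonpositive curvature assumed in \cite{Sturm}.\vskip .1in

Earlier existence results concern two curves, for which the problem is to find an optimal matching. Matching problems of this type were analyzed in \cite{TY}. For the elastic distance, an optimal matching exists if one curve is polygonal \cite{LRK}, or if both are of class $C^1$ \cite{Bru}. The latter paper also constructs, by means of a Cantor set of positive measure, two Lipschitz curves in dimension $m\geq 2$ with no optimal matching. These results were extended to other elastic metrics in \cite{BCK}. To our knowledge, existence was open for three or more curves, even smooth ones, and for two absolutely continuous real functions.\vskip .1in

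This paper settles the question for samples. The barycenter always exists when $m=1$, with no regularity assumption. When $m\geq2$ it can fail to exist for three $C^\infty$ curves, and in $\R^3$ it fails for two arcs of helices and an arc of a circle. For populations of real functions, we prove existence as soon as the number of local extrema is bounded. We do not know whether this last assumption can be removed.

The plan of proof is the one devised by Le Gouic and Loubes \cite{LGL} for Wasserstein barycenters. They treat finitely supported laws through the multi-marginal problem of \cite{AC}, reach general laws by compactness in a weaker topology, and finally show that the convergence is strong. An abstract form of the last two steps is given in \cite{Jaffe}. Here the multi-marginal functional is not semicontinuous, and weak limits of curves are generalized curves in the sense of Young \cite{Young}. The new work consists in showing that their oscillations can be removed on the line, and cannot be removed in the plane.\vskip .1in

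Section~\ref{s:def} gives the definitions and the results on existence. Consistency is the subject of Section~\ref{s:cons}, and statistical consequences are drawn in Section~\ref{s:appli}. Section~\ref{s:proofs} contains the proofs, which rely on four lemmas established in Section~\ref{s:lemma}.

\section{Barycenter of a probability in elastic shape space}\label{s:def}

Let $\Gamma_\Lambda$ be the set of absolutely continuous nondecreasing maps from $[0,1]$ onto $[0,\Lambda]$. For $q\in L^2([0,\Lambda];\R^m)$ and $s\in\Gamma_\Lambda$, set
\[
q*s=(q\circ s)\sqrt{\dot s}.
\]
If $q$ is the square root velocity of $f$, that is $\dot f=q|q|$, then $q*s$ is that of $f\circ s$, and $\|q\|^2$ is the length of $f$.

\begin{definition}[Elastic shape space]
The \emph{shape} $[q]$ of $q\in L^2([0,1];\R^m)$ is the closure in $L^2$ of the set of all $q*s$, for $s$ an increasing diffeomorphism of $[0,1]$. The set of shapes is denoted $\Sh_m$ and is endowed with the distance
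\[
d([q],[p])=\inf\{\|q'-p'\|;\ q'\in[q],\ p'\in[p]\}.
\]
\end{definition}

We use the following facts from \cite{LRK} and \cite{Bru}. The metric space $\Sh_m$ is complete and separable. The map $q\mapsto q*s$ is a linear isometry. Each shape contains exactly one function of constant modulus. If $p\in L^2([0,\Lambda];\R^m)$ is nonzero a.e., then $\{p*s;\ s\in\Gamma_\Lambda\}$ is a shape, which we call the shape of $p$, and for every $q\in L^2([0,1];\R^m)$,
\begin{equation}\label{eq:dist}
d(q,p)=\inf_{s\in\Gamma_\Lambda}\|q-p*s\|.
\end{equation}
Here and below, brackets are omitted.

\begin{definition}[Barycenter]
Let $\mathcal W_2(\Sh_m)$ be the set of probabilities on $\Sh_m$ with a finite second moment, endowed with the Wasserstein distance $W_2$. A \emph{barycenter} of $\PP\in\mathcal W_2(\Sh_m)$ is a minimizer over $\Sh_m$ of
\[
F_\PP(q)=\int d^2(q,p)\,d\PP(p).
\]
\end{definition}

\begin{rem}
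Let $\PP$ give equal weights to the real functions $t$ and $-t$. By \eqref{eq:S} below, its barycenters are all the functions whose positive and negative variations both equal $1/4$. Ever finer zigzags show that this set is not compact, in contrast with the Wasserstein case of \cite{LGL}.
\end{rem}

Our first result is that samples of real functions can always be averaged.

\begin{theorem}[Existence for a sample of functions]\label{th:sample}
Let $q_1,\dots,q_n\in\Sh_1$, with positive weights $\lambda_i$ summing to one. There exist representatives $p_i$ of the shapes $q_i$ such that $\bar q=\sum_i\lambda_ip_i$ is a barycenter of $\sum_i\lambda_i\delta_{q_i}$ and $\|\bar q-p_i\|=d(\bar q,q_i)$ for every $i$.
\end{theorem}

\begin{proof}[Sketch of proof]
There are three steps.
\begin{itemize}
\item The problem amounts to aligning the $n$ functions simultaneously. We relax it by forbidding cancellation between the functions that rise and those that fall at a given time. The relaxed problem has a solution.
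\item Near almost every time at which a cancellation would occur, each function is monotone. Otherwise a better alignment could be built.
\item On such an interval, the rising functions can be run first and the falling ones afterwards. This removes the cancellation at no cost.\qedhere
\end{itemize}
\end{proof}

The case $n=2$ gives the following corollary.

\begin{corollary}\label{cor:geo}
Any two absolutely continuous real functions have an optimal matching, and $\Sh_1$ is a geodesic space.
\end{corollary}

For curves the answer is negative, and smoothness does not help.

\begin{theorem}[Nonexistence for curves]\label{th:non}
For every $m\geq2$, there are three regular $C^\infty$ planar curves whose shapes, with equal weights, have no barycenter in $\Sh_m$. For $m\geq3$, the same holds for two arcs of circular helices and an arc of a circle.
\end{theorem}

Three is the smallest possible number of smooth curves, by the $C^1$ result of \cite{Bru} and Lemma~\ref{lem:multi}. The phenomenon disappears after discretization.

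\begin{proposition}\label{prop:poly}
For every $m$, finitely many polygonal curves have a barycenter which is polygonal.
\end{proposition}

We now turn to populations. Let $\Sh_1^N$ be the set of shapes of real functions that are monotone on each interval of some partition of $[0,1]$ into $N$ intervals.

\begin{theorem}[Existence for a population of functions]\label{th:pop}
If $\PP\in\mathcal W_2(\Sh_1)$ is concentrated on $\Sh_1^N$ for some $N$, then $\PP$ has a barycenter.
\end{theorem}

This covers random polynomials and trigonometric polynomials of bounded degree, splines of bounded degree with a bounded number of knots, and all time warpings of these.

\section{Consistency of the barycenters of a sequence of laws}\label{s:cons}

In view of Theorem~\ref{th:non}, a general consistency result has to allow limits outside $\Sh_m$.

\begin{definition}[Generalized shape]
A \emph{generalized shape} is a finite positive measure $\nu$ on $[0,1]\times\mathbb S^{m-1}$ whose first marginal is a multiple $|\nu|\,dt$ of the Lebesgue measure. Their set $\G_m$ is endowed with the weak topology. A shape $q$ with constant modulus representative $\sqrt L\,\tau$, where $|\tau|=1$, is identified with the image $\nu_q$ of $L\,dt$ by $t\mapsto(t,\tau(t))$.
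\end{definition}

The sets $\{|\nu|\leq R\}$ are compact. Shapes are dense in $\G_m$, since every Young measure is a weak limit of measures carried by graphs \cite{Young}. The curve $f_\nu(t)=\int_{[0,t]\times\mathbb S^{m-1}}x\,d\nu$ depends continuously on $\nu$ for the uniform norm. When $\nu$ is a shape, $f_\nu$ is its constant speed parametrization.

For a polygon $p$ with successive edge lengths $\ell_1,\dots,\ell_k$ and unit directions $e_1,\dots,e_k$, set
\begin{equation}\label{eq:S}
\begin{gathered}
d^2(\nu,p)=|\nu|+\|p\|^2-2S(\nu,p),\qquad
S(\nu,p)=\max_{0=t_0\leq\dots\leq t_k=1}\sum_{j=1}^k\sqrt{\ell_jM_j},\\
M_j=\int_{[t_{j-1},t_j]\times\mathbb S^{m-1}}\langle x,e_j\rangle_+^2\,d\nu(t,x).
\end{gathered}
\end{equation}
Lemma~\ref{lem:ext} shows that this formula extends the elastic distance to $\G_m\times\Sh_m$. Hence $F_\PP$ is defined on $\G_m$, and we call its minimizers \emph{generalized barycenters}.

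\begin{theorem}\label{th:cons}
Let $m\geq1$ and $\PP\in\mathcal W_2(\Sh_m)$. Then $\PP$ has a generalized barycenter, and $\min_{\G_m}F_\PP=\inf_{\Sh_m}F_\PP$.

Suppose that $W_2(\PP_n,\PP)\to0$, and let $q_n\in\Sh_m$ satisfy $F_{\PP_n}(q_n)-\inf_{\Sh_m}F_{\PP_n}\to0$. Then $(q_n)$ is precompact in $\G_m$, and each limit point is a generalized barycenter of $\PP$. If a limit point is a shape, the corresponding subsequence converges to it for the distance $d$.
\end{theorem}

\begin{proof}[Sketch of proof]
We follow the three steps of \cite{LGL}.
\begin{itemize}
\item The lengths of the $q_n$ are bounded, which gives compactness in $\G_m$.
\item The distance to a fixed shape is continuous on $\G_m$, so that limits are minimizers.
\item The same continuity, applied to the distance to the limit, gives strong convergence.\qedhere
\end{itemize}
\end{proof}

For real functions, generalized shapes can be dropped from the statement.

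\begin{corollary}\label{cor:strong}
Let $\PP$ be as in Theorem~\ref{th:pop}, and assume that its barycenter $\bar q$ in $\Sh_1$ is unique. Then every sequence $(q_n)$ as in Theorem~\ref{th:cons} satisfies $d(q_n,\bar q)\to0$.
\end{corollary}

\section{Statistical applications}\label{s:appli}

\subsection*{Two sampling schemes}

Suppose first that the number of observations grows. If $\PP_n$ is the empirical law of $n$ independent shapes drawn from $\PP\in\mathcal W_2(\Sh_m)$, then $W_2(\PP_n,\PP)\to0$ almost surely. For real functions, the sample barycenter $q_n$ exists by Theorem~\ref{th:sample}. For curves, one takes an approximate minimizer. In both cases the sample variance $F_{\PP_n}(q_n)$ converges to $\inf F_\PP$. If $\PP$ has a single generalized barycenter $\nu$, the constant speed mean curves converge uniformly to $f_\nu$. Under the assumptions of Corollary~\ref{cor:strong}, they also converge for the elastic distance.

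Suppose next that the sample is fixed, but that each curve is only known through its polygonal interpolant on a grid. As the mesh tends to zero, the derivatives converge in $L^1$, hence the square root velocities converge in $L^2$. The discretized samples have barycenters by Proposition~\ref{prop:poly}, and Theorem~\ref{th:cons} describes their limits.

\subsection*{Consequences for registration}

Theorem~\ref{th:sample} shows that the least squares criterion of elastic registration \cite{SWKKM} has a global optimum for any sample of functions. Both the template and the warpings exist, provided that warpings are allowed to pause.

For the curves of Theorem~\ref{th:non}, the discretized problem has a solution on every grid. Yet no sequence of these solutions converges in $\Sh_m$ as the mesh tends to zero, since its limit would be a barycenter. Restricting the mean to a spline space, as in \cite{SSG}, is therefore more than a numerical convenience: without some restriction the problem may have no solution.

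\section{Proofs}\label{s:proofs}

Let $q_i\in L^2([0,\Lambda_i];\R^m)$, $1\leq i\leq n$, be nonzero a.e., and set $L_i=\|q_i\|^2$. An \emph{alignment} is an element $s$ of $\Gamma_{\Lambda_1}\times\dots\times\Gamma_{\Lambda_n}$. Its value is
\[
J(s)=\|\bar q_s\|^2,\qquad\text{where}\quad\bar q_s=\sum_i\lambda_i\,q_i*s_i.
\]
If some of the shapes are zero, we simply omit them from $\bar q_s$. The value is unchanged when all the $s_i$ are composed with the same element of $\Gamma_1$.

\begin{lemma}[Barycenter and multiple alignment]\label{lem:multi}
For $\PP=\sum_i\lambda_i\delta_{q_i}$, we have $\inf F_\PP=\sum_i\lambda_iL_i-\sup J$. If $s$ maximizes $J$, then $\bar q_s$ is a barycenter and $\|\bar q_s-q_i*s_i\|=d(\bar q_s,q_i)$ for all $i$. If $q$ is a barycenter, there are alignments $s^k$ such that $\bar q_{s^k}\to q$ in $L^2$, and $\|q\|^2=\sup J$.
\end{lemma}

\begin{proof}
For every $q$ and every $s$,
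\[
\sum_i\lambda_i\|q-q_i*s_i\|^2=\|q-\bar q_s\|^2+\sum_i\lambda_iL_i-J(s).
\]
By \eqref{eq:dist}, the infimum of the left-hand side over $s$ is $F_\PP(q)$. Minimizing first in $q$ gives the first two assertions. For the last one, take $s^k$ minimizing the left-hand side in the limit. Then $\|q-\bar q_{s^k}\|^2+\sup J-J(s^k)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sample}]
It is enough to show that $J$ has a maximizer. Parametrize each function by arc length, so that $q_i$ takes the values $\pm1$ on $[0,L_i]$. Let $f_i^\pm(x)=\int_0^x\one_{\{q_i=\pm1\}}$. For an alignment $s$, set
\[
w_i^\pm=f_i^\pm\circ s_i,\qquad P^\pm=\sum_i\lambda_i\sqrt{\dot w_i^\pm}.
\]
Almost everywhere, $\dot w_i^\pm=\one_{\{q_i(s_i)=\pm1\}}\dot s_i$. Hence $\dot w_i^+\dot w_i^-=0$, and
\[
J(s)=\int_0^1(P^+-P^-)^2\leq K(s):=\int_0^1\big[(P^+)^2+(P^-)^2\big],
\]
with equality if $P^+P^-=0$ a.e. We construct a maximizer of $K$ with this property. It then maximizes $J$.

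\begin{enumerate}
\item \emph{$K$ has a Lipschitz maximizer.} The integrand is homogeneous of degree one in the derivatives, so $K$ is invariant under a common reparametrization. We may thus choose a maximizing sequence along which $\sum_i\dot s_i=\sum_iL_i$. A subsequence converges uniformly to a Lipschitz alignment $s$. The functions $w_i^\pm$ converge uniformly too, so their bounded derivatives converge weakly in $L^2$. The map $y\mapsto(\sum_i\lambda_i\sqrt{y_i})^2$ is concave and continuous on $\R_+^n$. Therefore $K$ is upper semicontinuous along the sequence, and $s$ is a maximizer.

\item \emph{Local monotonicity.} Let $t_0\in(0,1)$ satisfy $P^+(t_0)P^-(t_0)>0$. Discarding a null set, assume that $t_0$ is a Lebesgue point of all the functions $\dot w_i^\pm$ and $\one_{\{\dot w_i^\pm>0\}}$, and that the nonempty sets
\[
I^\pm=\{i;\ \dot w_i^\pm(t_0)>0\}
\]
are disjoint. Let $W=[t_0-h,t_0+h]$, let $\Delta_i^\pm$ be the increment of $w_i^\pm$ over $W$, and set
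\[
A^\pm=\sum_{i\in I^\pm}\lambda_i\sqrt{\Delta_i^\pm},\qquad
\mu=\max\Big(\max_{i\notin I^+}\Delta_i^+,\ \max_{i\notin I^-}\Delta_i^-\Big).
\]
For small $h$ we have $A^\pm\geq c\sqrt h$, with $c>0$ independent of $h$. We claim that $\mu=0$ for all small $h$.

If $i\notin I^\pm$, the set $W\cap\{\dot w_i^\pm>0\}$ has measure $o(h)$. The Cauchy--Schwarz inequality then gives $\int_W(\dot w_i^\pm)^{1/2}\leq o(\sqrt h)\sqrt\mu$. Since $P^\pm$ is bounded, the terms of $\int_W(P^\pm)^2$ that involve such an index sum to at most $o(\sqrt h)\sqrt\mu$. The other terms sum to at most $(A^\pm)^2$, again by Cauchy--Schwarz. So the contribution of $W$ to $K(s)$ is at most
\begin{equation}\label{eq:old}
(A^+)^2+(A^-)^2+o(\sqrt h)\sqrt\mu.
\end{equation}

Assume that $\mu>0$, say $\mu=\Delta_j^-$ with $j\notin I^-$. Let $B_i=s_i(W)$. Whenever $\Delta_i^\pm>0$, let $g_i^\pm$ be the restriction of $f_i^\pm$ to $B_i$, normalized affinely to increase from $0$ to $1$. Put $g=g_j^+$ if $j\in I^+$, and $g=g_j^-$ otherwise. Lemma~\ref{lem:sync} provides Lipschitz nondecreasing surjections $\tilde s_i:W\to B_i$ such that
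\[
g_i^+\circ\tilde s_i=g\circ\tilde s_j\quad(i\in I^+),\qquad
g_i^-\circ\tilde s_i=g_j^-\circ\tilde s_j\quad(i\in I^-).
\]
Indeed, each index other than $j$ appears in at most one of these constraints. For the indices that appear in none, take $\tilde s_i$ affine.

Replace $s$ by $\tilde s$ on $W$. On this interval, the new derivatives $\dot w_i^+$, $i\in I^+$, are the multiples by $\Delta_i^+$ of one function with integral $1$. The same holds for $\dot w_i^-$, $i\in I^-\cup\{j\}$. Dropping the other terms, the contribution of $W$ is now at least
\[
(A^+)^2+(A^-+\lambda_j\sqrt\mu)^2\geq(A^+)^2+(A^-)^2+2c\lambda_j\sqrt{h\mu}.
\]
For small $h$ this exceeds \eqref{eq:old}, which contradicts maximality and proves the claim.

\item \emph{Removing the cancellations.} By the previous step and Vitali's covering theorem, countably many disjoint intervals $W=[t_1,t_2]$ cover almost all of $\{P^+P^->0\}$ and have the following property. On $W$, the functions of $I^+$ only rise, those of $I^-$ only fall, and the other $s_i$ are constant. On each of these intervals, replace $s_i(t)$ by
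\[
s_i\big(\min(2t-t_1,t_2)\big)\ \text{ if } i\in I^+,\qquad s_i\big(\max(2t-t_2,t_1)\big)\ \text{ if } i\in I^-.
\]
The result is an alignment whose Lipschitz constant is at most doubled. By homogeneity, $K$ is unchanged. Now $P^-$ vanishes on the first half of each interval and $P^+$ on the second half, so $P^+P^-=0$ a.e.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:geo}]
For $n=2$, maximizing $J$ is the same as minimizing $\|q_1*s_1-q_2*s_2\|$. The segment of $L^2$ joining two optimal representatives projects to a geodesic, because the projection onto $\Sh_1$ is $1$-Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:non}]
We apply Lemma~\ref{lem:three}. In each example we exhibit a matching function $a$ such that $\dot a=1/2$ on a set of positive measure, and show that there is no other matching function. Set
\[
\phi=2\pi/5,\qquad\kappa=\tan\phi,\qquad\rho=(\cos\phi)^{-1/2},
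\]
and note that $\rho^2\cos2\phi<-1$.

\emph{Helices.} In $\mathbb C\times\R\subset\R^m$, take $\Lambda_1=\Lambda_2=1/2$ and
\[
q_1(x)=\rho(e^{2ix}\cos\phi,\sin\phi),\quad q_2(x)=\rho(e^{2ix}\cos\phi,-\sin\phi),\quad q_3(t)=\rho(e^{it},0).
\]
Then $\langle q_1,q_2\rangle\leq\rho^2\cos2\phi<-1$. Also $\langle q_1(x),q_3(t)\rangle=\langle q_2(x),q_3(t)\rangle=\cos(2x-t)\leq1$, with equality only if $x=t/2$. So $a(t)=t/2$ is a matching function. Any matching function equals $t/2$ at almost every $t$, hence everywhere.

\emph{Planar curves.} As in \cite{Bru}, we use a compact nowhere dense set $C\subset[0,1]$ of positive measure, containing $0$ and $1$. Let $G=[0,1]\setminus C$, with connected components $I_j$, and define
\[
a(t)=\int_0^t\big(\one_G+\tfrac12\one_C\big),\qquad\Lambda_1=a(1),\qquad\Lambda_2=1-a(1).
\]
Let $\beta_j\in C^\infty(\R)$ be positive on $I_j$, zero elsewhere, and have maximum $1$. Choose distinct $\varepsilon_j\in(0,\pi/10)$ with $\varepsilon_j\|\beta_j\|_{C^j}\leq2^{-j}$, and set $\psi=\sum_j\varepsilon_j\beta_j$ and $\chi=\psi\circ a^{-1}$. Since $a$ is a translation on each $I_j$, the function $\chi$ is a sum of translates of the $\varepsilon_j\beta_j$. So $\psi$ and $\chi$ are $C^\infty$. In $\mathbb C\subset\R^m$, define
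\[
q_1(x)=\rho\,e^{i\phi+(i+\kappa)\chi(x)},\qquad q_2(x)=\rho\,e^{-i\phi},\qquad q_3(t)=\rho\,e^{(i-\kappa)\psi(t)}.
\]
These are the square root velocities of three regular $C^\infty$ curves, and
\begin{align*}
\langle q_1(x),q_2\rangle&=\rho^2e^{\kappa\chi(x)}\cos(2\phi+\chi(x))\leq\rho^2\cos2\phi<-1,\\
\langle q_2,q_3(t)\rangle&=\rho^2e^{-\kappa\psi(t)}\cos(\phi+\psi(t))\leq1,\\
\langle q_1(x),q_3(t)\rangle&=\rho^2e^{\kappa y}\cos(\phi+y)\leq1,\qquad y=\chi(x)-\psi(t).
\end{align*}
The second line is an equality exactly when $\psi(t)=0$. The third is an equality exactly when $y=0$, because $e^{\kappa y}\cos(\phi+y)$ has derivative $-\rho^2e^{\kappa y}\sin y$. Thus $a$ is a matching function.

Let $b$ be any matching function. On $I_j$ we have $\psi>0$, so $\dot b=1$ a.e.\ there, and consequently $\chi\circ b=\psi$ on the closure of $I_j$. Hence $b$ translates $I_j$ onto a component of $\{\chi>0\}$ on which the maximum of $\chi$ is $\varepsilon_j$. The only such component is $a(I_j)$. So $b=a$ on the dense set $G$, and therefore everywhere.
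\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:poly}]
Parametrize the polygons by arc length, and let $k$ be their total number of edges. The vertices divide $\prod_i[0,L_i]$ into finitely many closed boxes. An alignment $s$ is a concatenation of at most $k$ arcs, each contained in one box. Along such an arc, the integrand of $J$ is $g(\dot s)$, where $g$ depends only on the box and is continuous and homogeneous of degree one on $\R_+^n$.

The graph of $g$ over the unit simplex is compact. By Carath\'eodory's theorem, the pair $(\int\dot s,\int g(\dot s))$ is therefore a sum of at most $n+1$ points of the graph of $g$. So the arc can be replaced by $n+1$ line segments without changing its ends or its value.

It is thus enough to maximize $J$ over monotone polygonal paths made of $k(n+1)$ segments, each lying in a box. For each of the finitely many choices of boxes, $J$ is a continuous function of the vertices, which range over a compact set. So $J$ has a piecewise affine maximizer, and Lemma~\ref{lem:multi} applies.
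\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cons}]
\leavevmode
\begin{enumerate}
\item Since $F_\PP(q)^{1/2}=W_2(\delta_q,\PP)$, we have $|F_{\PP_n}^{1/2}-F_\PP^{1/2}|\leq W_2(\PP_n,\PP)$ on $\Sh_m$. Hence $F_\PP(q_n)\to\inf_{\Sh_m}F_\PP$. Moreover
\[
\|q_n\|=d(q_n,0)\leq F_\PP(q_n)^{1/2}+F_\PP(0)^{1/2}.
\]
So the lengths are bounded, and $(q_n)$ is precompact in $\G_m$.
\item By Lemma~\ref{lem:ext}, $\nu\mapsto d(\nu,p)$ is continuous and at most $|\nu|^{1/2}+\|p\|$. By dominated convergence, $F_\PP$ is continuous on $\G_m$. As shapes are dense, its infima over $\G_m$ and over $\Sh_m$ agree, and every limit point of $(q_n)$ attains this value. The choice $\PP_n=\PP$ gives existence.
\item If a subsequence converges in $\G_m$ to a shape $q$, then along it $d(q_n,q)\to d(q,q)=0$, by Lemma~\ref{lem:ext}.\qedhere
\end{enumerate}
\end{proof}

The last proof needs some notation specific to $m=1$. A \emph{path} is a pair $c=(U,D)$ of absolutely continuous nondecreasing functions on a compact interval, both starting from $0$. We also write $U(I)$ and $D(I)$ for their increments over an interval $I$. An element of $\G_1$ is the same thing as a path on $[0,1]$ with $\dot U+\dot D$ constant, and it is a shape exactly when $\dot U\dot D=0$ a.e.

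An element $p$ of $\Sh_1^N$ is a polygon with at most $N$ edges, each rising or falling. Let $u$ and $v$ be its total rise and total fall. In \eqref{eq:S}, $M_j$ is the increment over $[t_{j-1},t_j]$ of $U$ if the $j$-th edge rises, and of $D$ if it falls. This defines $S(c,p)$ for every path $c$, independently of its parametrization. The identity $\sqrt{\ell(M+M')}=\max_{0\leq x\leq\ell}\big(\sqrt{xM}+\sqrt{(\ell-x)M'}\big)$ yields the following properties.
\begin{itemize}
\item[(a)] For a concatenation of paths, $S(c_1c_2,p)$ is the maximum of $S(c_1,p_1)+S(c_2,p_2)$ over all ways of cutting $p$ into two consecutive portions $p_1,p_2$.
\item[(b)] If $c$ ends at $(A,B)$, then $S(c,p)\geq\max(\sqrt{Au},\sqrt{Bv})$, with equality when $p$ is monotone.
\item[(c)] The diagonal path $U=D=t$ on $[0,T]$ gives $S=\sqrt{T(u+v)}$.
\item[(d)] $S$ is homogeneous of degree $1/2$ in each argument. It is unchanged if $U$ is divided by a positive constant and the rising edges are multiplied by it. The same holds for $D$ and the falling edges.
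\end{itemize}

\begin{proof}[Proof of Theorem~\ref{th:pop} and Corollary~\ref{cor:strong}]
Let $c=(U,D)$ be a generalized barycenter, given by Theorem~\ref{th:cons}. By \eqref{eq:S}, it maximizes $\int S(c,p)\,d\PP(p)$ among the paths with the same end point. Let $M=\{\dot U\dot D>0\}$.

Call an interval $W$ \emph{flat} if $U(W)D(W)>0$ and if the restriction of $c$ to $W$, rescaled affinely to a path on $[0,1]$ from $(0,0)$ to $(1,1)$, satisfies \eqref{eq:flat}. All small intervals centered at a point of $M$ which is a Lebesgue point of $(\dot U,\dot D)$ are flat.

Fix a flat interval $W$. Let $\tilde c$ be obtained from $c$ by substituting on $W$ the random path of Lemma~\ref{lem:local}, scaled back. For each $p\in\Sh_1^N$, use (a) to cut $p$ optimally into three portions, the middle one $p_W$ being matched with $W$. By (a), (d) and Lemma~\ref{lem:local},
\[
\E\,S(\tilde c,p)\geq S(c,p),
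\]
and the inequality is strict if $p_W$ is not monotone. Integrate with respect to $\PP$. The maximality of $c$ forces equality for almost every $p$, so $p_W$ is almost surely monotone. By (a) and (b), we may therefore replace $c$ on $W$ by \emph{any} path with the same increments, and we still have a generalized barycenter.

By Vitali's theorem, disjoint flat intervals $W_1,W_2,\dots$ cover almost all of $M$. Successively on each of them, replace $c$ by the path of the same constant speed that first rises and then falls. At each stage we have a generalized barycenter for which the remaining intervals are still flat. These paths converge in $\G_1$ to a path with $\dot U\dot D=0$ a.e. By continuity of $F_\PP$, this shape is a barycenter. This proves the theorem.

If $M$ has positive measure, falling first on $W_1$ produces a second, different barycenter. So when the barycenter $\bar q$ is unique, every generalized barycenter is a shape, and thus equals $\bar q$. The corollary now follows from Theorem~\ref{th:cons}.
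\end{proof}

\section{Technical Lemmas}\label{s:lemma}

\begin{lemma}[Synchronization]\label{lem:sync}
Let $B_0,\dots,B_r$ be nondegenerate compact intervals. For $1\leq i\leq r$, let $a_i:B_0\to[0,1]$ and $g_i:B_i\to[0,1]$ be continuous nondecreasing surjections. There exist Lipschitz nondecreasing surjections $\theta_i:[0,1]\to B_i$, $0\leq i\leq r$, such that $g_i\circ\theta_i=a_i\circ\theta_0$ for all $i\geq1$.
\end{lemma}

\begin{proof}
If the $g_i$ are strictly increasing, consider the continuous curve
\[
x\mapsto\big(x,g_1^{-1}(a_1(x)),\dots,g_r^{-1}(a_r(x))\big).
\]
Parametrize it on $[0,1]$ so that the sum of its coordinates is affine. Each coordinate is then Lipschitz with constant $\sum_i|B_i|$. In general, approximate the $g_i$ uniformly by increasing homeomorphisms and apply Ascoli's theorem.
\end{proof}

\begin{lemma}[Three curves]\label{lem:three}
Let $q_i:[0,\Lambda_i]\to\R^m\setminus\{0\}$, $i=1,2,3$, be continuous, with $\Lambda_1+\Lambda_2=\Lambda_3=1$. Assume that for all values of the arguments,
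\[
\langle q_1(x),q_3(t)\rangle\leq1,\qquad\langle q_2(y),q_3(t)\rangle\leq1,\qquad\langle q_1(x),q_2(y)\rangle<-1.
\]
Call $a\in\Gamma_{\Lambda_1}$ a \emph{matching function} if, for almost every $t$, we have $\dot a(t)\leq1$ and
\[
\dot a(t)>0\Rightarrow\langle q_1(a(t)),q_3(t)\rangle=1,\qquad
\dot a(t)<1\Rightarrow\langle q_2(t-a(t)),q_3(t)\rangle=1.
\]
Suppose that a matching function exists. If the three shapes, with equal weights, have a barycenter, then some matching function satisfies $\dot a\in\{0,1\}$ a.e.
\end{lemma}

\begin{proof}
Let $z_i$ be any value of $q_i$, and let $x_i\geq0$. The assumptions give
\begin{equation}\label{eq:calib}
2\sum_{i<j}\langle z_i,z_j\rangle x_ix_j\leq2(x_1+x_2)x_3-2x_1x_2=\sum_ix_i^2-(x_1+x_2-x_3)^2\leq\sum_ix_i^2.
\end{equation}
Equality throughout requires $x_1x_2=0$, $x_3=x_1+x_2$, and $\langle z_i,z_3\rangle=1$ for each $i\in\{1,2\}$ such that $x_i>0$. Taking $x_i=\sqrt{\dot s_i}$ and integrating, we get $9J(s)\leq V:=L_1+L_2+L_3+2$ for every alignment.

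Let $a$ be a matching function. Choose $a_k$ with $\dot a_k\in\{0,1\}$ and $a_k(j/k)=a(j/k)$ for $0\leq j\leq k$. Then $a_k\to a$ uniformly and $\dot a_k\to\dot a$ weakly. The alignment $(a_k,\mathrm{id}-a_k,\mathrm{id})$ satisfies
\[
9J=\sum_iL_i+2\int_0^1\Big[\langle q_1(a_k),q_3\rangle\,\dot a_k+\langle q_2(t-a_k),q_3\rangle\,(1-\dot a_k)\Big]dt\longrightarrow V.
\]
Hence $9\sup J=V$.

Now let $q$ be a barycenter, and let $s^k$ be given by Lemma~\ref{lem:multi}. Along a subsequence, $s_i^k\to s_i$ pointwise by Helly's theorem, and $(\dot s_i^k)^{1/2}\to x_i\geq0$ weakly in $L^2$. Since $q_i$ is continuous, $q_i*s_i^k\to q_i(s_i)x_i$ weakly. Thus
\[
3q=\sum_iq_i(s_i)x_i,\qquad\|q_i(s_i)x_i\|^2\leq L_i,\qquad\|x_i\|^2\leq\Lambda_i.
\]
By \eqref{eq:calib},
\[
V=9\|q\|^2\leq\sum_iL_i+\sum_i\|x_i\|^2\leq V.
\]
So $\|x_i\|^2=\Lambda_i$, the convergence of $(\dot s_i^k)^{1/2}$ is strong, and $s_i(t)=\int_0^tx_i^2$. Therefore $s$ is an alignment with $9J(s)=V$.

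The equality case of \eqref{eq:calib} gives $s_3=s_1+s_2$. Hence $s_1=b\circ s_3$ for some nondecreasing $1$-Lipschitz function $b$, and the alignment $(b,\mathrm{id}-b,\mathrm{id})$ has the same value as $s$. Applying the equality case to this alignment shows that $b$ is a matching function with $\dot b(1-\dot b)=0$ a.e.
\end{proof}

The next lemma plays the role of the strong convergence lemma of \cite{LGL}. The computation for polygons goes back to \cite{LRK}.

\begin{lemma}[Extension of the distance]\label{lem:ext}
Formula \eqref{eq:S} gives the elastic distance when $\nu$ is a shape. It extends to a function $d$ on $\G_m\times\Sh_m$ which is continuous in $\nu$, is $1$-Lipschitz in $p$, agrees with the elastic distance on $\Sh_m\times\Sh_m$, and satisfies $d(\nu,p)\leq|\nu|^{1/2}+\|p\|$.
\end{lemma}

\begin{proof}
Let $q$ have constant modulus, and parametrize the polygon $p$ by arc length. A warping $s$ runs through the $j$-th edge during some interval $[t_{j-1},t_j]$, on which $\int\dot s=\ell_j$. By the Cauchy--Schwarz inequality,
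\[
\int_{t_{j-1}}^{t_j}\langle q,e_j\rangle\sqrt{\dot s}\leq\Big(\ell_j\int_{t_{j-1}}^{t_j}\langle q,e_j\rangle_+^2\Big)^{1/2}=\sqrt{\ell_jM_j}.
\]
If $M_j>0$, equality holds for $\dot s$ proportional to $\langle q,e_j\rangle_+^2$. If $M_j=0$, it is approached by concentrating $\dot s$ on a small set. Subdivisions with distinct points are dense among all subdivisions. So $\sup_s\langle q,p*s\rangle=S(\nu_q,p)$, and the first assertion follows from \eqref{eq:dist}.

If $\nu_n\to\nu$ in $\G_m$, the functions $t\mapsto\int_{[0,t]\times\mathbb S^{m-1}}\langle x,e_j\rangle_+^2\,d\nu_n$ converge pointwise and are uniformly Lipschitz. They converge uniformly, so $S(\nu_n,p)\to S(\nu,p)$. Since shapes are dense in $\G_m$, it follows that $d(\nu,\cdot)$ is $1$-Lipschitz on polygons and obeys the stated bound. Polygons are dense in $\Sh_m$, because step functions are dense in $L^2$. So $d(\nu,\cdot)$ has a unique $1$-Lipschitz extension, and continuity in $\nu$ passes to this extension.
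\end{proof}

Our last lemma states that a path close to the diagonal is never optimal.

\begin{lemma}[Improving a flat path]\label{lem:local}
For every $N$ there is $\eta>0$ with the following property. Let $c=(U,D)$ be a path on $[0,1]$ that ends at $(1,1)$ and satisfies
\begin{equation}\label{eq:flat}
\int_0^1\big(|\dot U-1|+|\dot D-1|\big)\leq\eta.
\end{equation}
Then there is a random path $\tilde c$ ending at $(1,1)$ such that $\E\,S(\tilde c,p)\geq S(c,p)$ for all $p\in\Sh_1^N$, with strict inequality unless $p$ is monotone.
\end{lemma}

\begin{proof}
By (d) we may assume that $u+v=1$, and we set $\mu=\min(u,v)$. All the paths $c_1,\dots,c_5$ below end at $(1,1)$. By (b), they all satisfy
\begin{equation}\label{eq:base}
S\geq\sqrt{1-\mu}\geq1-\mu\geq\tfrac12,
\end{equation}
and $S=1$ if $\mu=0$. The law of $\tilde c$ is built symmetrically in rises and falls, so we assume that $\mu=v$. Constants depend only on $N$.

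\begin{enumerate}
\item \emph{A gain for small $\mu$.} Let $\omega$ be uniform on $[0,\pi/2]$. Consider the path that rises by $\sin^2\omega$, falls by $1$, and then rises by $\cos^2\omega$. If $\mu>0$, the polygon $p$ has a falling edge of length $\ell\geq\mu/N$. Write $u\sin^2\omega_0$, with $\omega_0\in[0,\pi/2]$, for the total rise before this edge. By (a) and (b),
\[
S\geq\sqrt u\cos(\omega-\omega_0)+\sqrt\ell\geq\sqrt u+\sqrt\ell-\tfrac12(\omega-\omega_0)^2.
\]
The event $|\omega-\omega_0|\leq\ell^{1/4}$ has probability at least $\frac2\pi\ell^{1/4}$. Let $c_1$ be this path or the one with rises and falls exchanged, with equal probabilities. Using \eqref{eq:base} in the remaining cases,
\[
\E\,S(c_1,p)\geq1-\mu+\tfrac1{2\pi}(\mu/N)^{3/4}.
\]
So there are $\delta\in(0,\frac12)$ and $\kappa_1>0$ such that
\begin{equation}\label{eq:c1}
\E\,S(c_1,p)\geq1+\kappa_1\mu^{3/4}\qquad\text{whenever }\mu\leq\delta.
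\end{equation}

\item \emph{A gain for the other values of $\mu$.} Let $r=\delta/4$ and $0<h\leq\delta/(2N)$. Let $z$ be uniform on $Z=[r,1-r-h]$, an interval of length at least $1/2$. Let $c_2$ be the diagonal path with its portion over $[z,z+h]$ replaced by an independent copy of $hc_1$.

For $y\in Z$, let $p_y$ be the portion of $p$ between arc lengths $y$ and $y+h$, rescaled to length one. Let $\mu_y$ be the smaller of its rise and its fall. The function $y\mapsto\mu_y$ is continuous, and it vanishes outside a set of measure at most $Nh<1/2$. By (a), (c) and (d), for every $y\in Z$,
\begin{align}
\E[S(c_2,p)\mid z]&\geq\sqrt{zy}+\sqrt{(1-h-z)(1-h-y)}+h\,\E\,S(c_1,p_y)\nonumber\\
&\geq1-\frac{(z-y)^2}{4r}+h\big(\E\,S(c_1,p_y)-1\big).\label{eq:shift}
\end{align}
For $y=z$, this bound is at least $1$ if $\mu_z\leq\delta$, and at least $1-h/2$ in any case. So $\E\,S(c_2,p)\geq1$ if $\mu_y\leq\delta$ throughout $Z$.

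Otherwise, by continuity, $\mu_y=\delta$ for some $y\in Z$. Put $\kappa=\kappa_1\delta^{3/4}$. With this $y$, \eqref{eq:c1} shows that the bound \eqref{eq:shift} is at least $1+\kappa h/2$ when $|z-y|\leq\sqrt{2r\kappa h}$. For small $h$ we obtain
\[
\E\,S(c_2,p)\geq1+\tfrac12\kappa h\sqrt{2r\kappa h}-Nh^2.
\]
Fix $h$ so small that the right-hand side equals $1+\kappa_2$ with $0<\kappa_2\leq1$.

This second case occurs whenever $\mu\geq\delta$. Indeed, between arc lengths $r$ and $1-r$, the polygon then contains a rising piece and a falling piece of lengths at least $\delta/(2N)\geq h$. The rise of $p_y$ takes the values $1$ and $0$, so $\mu_y=1/2$ for some $y$.

Let $c_3$ be $c_1$ with probability $\kappa_2/2$, and $c_2$ otherwise. For $\mu\leq\delta$, use \eqref{eq:c1} and $\E\,S(c_2,p)\geq1$. For $\mu\geq\delta$, use \eqref{eq:base} and $\E\,S(c_2,p)\geq1+\kappa_2$. We find $\kappa_3>0$ such that
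\begin{equation}\label{eq:c3}
\E\,S(c_3,p)\geq1+\kappa_3\mu^{3/4}\qquad\text{for all }p.
\end{equation}

\item \emph{The steep parts of $c$.} Call an open interval $I\subset(0,1)$ \emph{steep} if $D(I)>2U(I)$, and let $O$ be the union of the steep intervals. A steep interval satisfies $D(I)\leq2\int_I|\dot D-\dot U|$. Any compact subset of $O$ is covered by finitely many steep intervals with overlap at most two. Hence $\int_O\dot D\leq4\eta$. Let $c_4$ be obtained from $c$ by replacing $\dot D$ with $\one_O\dot D/\int_O\dot D$, or let $c_4=c$ if $O$ is empty. Define $c_5$ in the same way with $U$ and $D$ exchanged.

Fix an optimal subdivision for $S(c,p)$, and write $S(c,p)=Y+X+X'$. Here $Y$ collects the rising edges, $X$ the falling edges whose interval is steep, and $X'$ the other falling edges. Let $w$ be the total increment of $U$ over the intervals of the falling edges. Since $u\geq1/2$, the Cauchy--Schwarz inequality gives
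\[
Y\leq\sqrt{u(1-w)}\leq\sqrt u-\frac w4,\qquad X'\leq\sqrt{2w\mu}\leq\frac w8+4\mu.
\]
Consequently
\begin{equation}\label{eq:upper}
S(c,p)\leq\sqrt u-\frac w8+4\mu+X\leq1+4\mu+X.
\end{equation}
As $S(c,p)\geq\sqrt u$, we get $w/8\leq4\mu+X$. Hence $X'\leq8\mu+X$ and $Y\geq1-9\mu-2X$. Using the same subdivision for $c_4$,
\begin{equation}\label{eq:c4}
S(c_4,p)\geq Y+\frac X{2\sqrt\eta}\geq1-9\mu+\Big(\frac1{2\sqrt\eta}-2\Big)X.
\end{equation}

\item \emph{Conclusion.} Let $\tilde c$ be $c_3$, $c_4$ or $c_5$, with probabilities $1-2\varepsilon$, $\varepsilon$ and $\varepsilon$. Choose $\varepsilon$ small, and then $\eta$ small. By \eqref{eq:c3}, \eqref{eq:c4} and \eqref{eq:base},
\[
\E\,S(\tilde c,p)\geq1+\tfrac12\kappa_3\mu^{3/4}+X.
\]
If $0<\mu<\mu_0:=(\kappa_3/8)^4$, this is strictly larger than the bound \eqref{eq:upper}. If $\mu\geq\mu_0$, note that \eqref{eq:flat} implies $\sum_jM_j\leq1+\eta$ for every subdivision. So $S(c,p)\leq\sqrt{1+\eta}\leq1+\eta/2$, and it is enough to require in addition that $\eta<\kappa_3\mu_0^{3/4}$.\qedhere
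\end{enumerate}
\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} M.~Agueh and G.~Carlier. Barycenters in the Wasserstein space. \emph{SIAM J. Math. Anal.}, 43:904--924, 2011.
\bibitem{BCK} M.~Bauer, N.~Charon, E.~Klassen, S.~Kurtek, T.~Needham, and T.~Pierron. Elastic metrics on spaces of Euclidean curves: theory and algorithms. \emph{J. Nonlinear Sci.}, 34, 2024.
\bibitem{Bru} M.~Bruveris. Optimal reparametrizations in the square root velocity framework. \emph{SIAM J. Math. Anal.}, 48:4335--4354, 2016.
\bibitem{Jaffe} A.~Q. Jaffe. Fr\'echet means in infinite dimensions. arXiv:2410.17214, 2024.
\bibitem{LRK} S.~Lahiri, D.~Robinson, and E.~Klassen. Precise matching of PL curves in $\R^N$ in the square root velocity framework. \emph{Geom. Imaging Comput.}, 2:133--186, 2015.
\bibitem{LGL} T.~Le~Gouic and J.-M. Loubes. Existence and consistency of Wasserstein barycenters. \emph{Probab. Theory Related Fields}, 168:901--917, 2017.
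\bibitem{MRSS} J.~S. Marron, J.~O. Ramsay, L.~M. Sangalli, and A.~Srivastava. Functional data analysis of amplitude and phase variation. \emph{Statist. Sci.}, 30:468--484, 2015.
\bibitem{SK} A.~Srivastava and E.~Klassen. \emph{Functional and Shape Data Analysis}. Springer, 2016.
\bibitem{SKJJ} A.~Srivastava, E.~Klassen, S.~H. Joshi, and I.~H. Jermyn. Shape analysis of elastic curves in Euclidean spaces. \emph{IEEE Trans. Pattern Anal. Mach. Intell.}, 33:1415--1428, 2011.
\bibitem{SWKKM} A.~Srivastava, W.~Wu, S.~Kurtek, E.~Klassen, and J.~S. Marron. Registration of functional data using Fisher--Rao metric. arXiv:1103.3817, 2011.
\bibitem{SSG} L.~Steyer, A.~St\"ocker, and S.~Greven. Elastic analysis of irregularly or sparsely sampled curves. \emph{Biometrics}, 79, 2023.
\bibitem{Sturm} K.-T. Sturm. Probability measures on metric spaces of nonpositive curvature. \emph{Contemp. Math.}, 338:357--390, 2003.
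\bibitem{TY} A.~Trouv\'e and L.~Younes. On a class of diffeomorphic matching problems in one dimension. \emph{SIAM J. Control Optim.}, 39:1112--1135, 2000.
\bibitem{TWS} J.~D. Tucker, W.~Wu, and A.~Srivastava. Generative models for functional data using phase and amplitude separation. \emph{Comput. Statist. Data Anal.}, 61:50--66, 2013.
\bibitem{Young} L.~C. Young. \emph{Lectures on the Calculus of Variations and Optimal Control Theory}. Saunders, 1969.
\end{thebibliography}

\end{document}
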